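\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the classification of rational functions whose normalization has genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 14H30; Secondary 14H45, 14H57.}
\footnotetext{\emph{Key words and phrases}: Galois coverings, Belyi functions, passports.}}

\begin{abstract}
Pakovich listed the rational functions $A$ for which the Galois closure of $\C(z)/\C(A)$ has genus zero. We reprove his theorem by showing directly that such a function is determined by its ramification, and then counting the possible ramifications. Nothing about the polyhedral groups or their subgroups is used. We also recover his description of the case of genus one.
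\end{abstract}

\section{Introduction}

Let $A$ be a rational function; all functions in this paper are non-constant. The Galois closure of $\C(z)/\C(A)$ corresponds to a Galois covering $\wt A:\wt S_A\to\CP$, called the \emph{normalization} of $A$. Functions with $g(\wt S_A)\le1$ arise in the study of curves $A(x)=B(y)$ of genus zero \cite{gen} and of semiconjugate rational functions \cite{semi}.

Two rational functions $A_1,A_2$ are called \emph{$\mu$-equivalent} if $A_1=\mu_1\circ A_2\circ\mu_2$ with M\"obius transformations $\mu_1,\mu_2$. We write $T_n$ for the Chebyshev polynomial and put $L_n=\frac12(z^n+z^{-n})$. Our purpose is to give a short proof of the main result of Pakovich's paper \cite{pak}, which we state with its original labels.

\begin{theorem}\label{main}
A rational function $A$ satisfies $g(\wt S_A)=0$ if and only if it is $\mu$-equivalent to a function from the following list.

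\medskip\noindent
{\rm I)} Cyclic: $z^n$, $n\ge1$.

\medskip\noindent
{\rm II)} Dihedral: {\rm a)} $L_n$, $n\geq 2$; \quad {\rm b)} $T_n$, $n\ge2$.

\medskip\noindent
{\rm III)} Tetrahedral:
\[
{\rm a)}\ -\frac{z^3(z^3-8)^3}{64(z^3+1)^3},\qquad
{\rm b)}\ -\frac{z(z-8)^3}{64(z+1)^3},\qquad
{\rm c)}\ -\frac1{64}\Big(\frac{z^2-4}{z-1}\Big)^3.
\]
{\rm IV)} Octahedral:
\begin{gather*}
{\rm a)}\ \frac{(z^8+14z^4+1)^3}{108z^4(z^4-1)^4},\qquad
{\rm b)}\ \frac{(z^2+14z+1)^3}{108z(z-1)^4},\qquad
{\rm c)}\ -\frac{(z^2-4)^3}{27z^4},\\
{\rm d)}\ \frac{4(z^4-z^2+1)^3}{27z^4(z^2-1)^2},\qquad
{\rm e)}\ -\frac{(2z^2+1)^3(2z^2-3)^3}{27(2z^2-1)^4},\\
{\rm f)}\ -\frac{256}{27}z^3(z-1),\qquad
{\rm g)}\ \frac{256z(z^2-7z-8)^3}{(z^2+20z-8)^4}.
\end{gather*}
{\rm V)} Icosahedral:
\begin{gather*}
{\rm a)}\ \frac{(z^{20}+228z^{15}+494z^{10}-228z^5+1)^3}{1728z^5(z^{10}-11z^5-1)^5},\qquad
{\rm b)}\ -\frac{(3z+5)^3(z^2+15)}{6144},\\
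{\rm c)}\ \frac{(z^2-20)^3}{1728(z-5)},\qquad
{\rm d)}\ \frac{2^95^4(20z^3-87z-95)^3}{9(20z^2+140z+101)^5},\\
{\rm e)}\ \frac{(z^4+228z^3+494z^2-228z+1)^3}{1728z(z^2-11z-1)^5},\\
{\rm f)}\ \frac{625(-40z^2-20z-4)^3z^3(5z^2+5z+1)^3}{27(20z^2+10z+1)^5},\\
{\rm g)}\ \frac{125z(z^2+5z+40)^3(z^2-40z-5)^3(8z^2-5z+5)^3}{64(z^4+55z^3-165z^2-275z+25)^5},\\
{\rm h)}\ \frac{(z^2+3z+1)^3(z^4-4z^3+11z^2-14z+31)^3(z^4+z^3+11z^2-4z+16)^3}{1728(z-1)^5(z^4+z^3+6z^2+6z+11)^5}.
\end{gather*}
\end{theorem}

The proof in \cite{pak} uses universal coverings of orbifolds and the classification of finite subgroups of $\Aut(\CP)$. It goes through the conjugacy classes of subgroups of each of these groups, and decides which of the resulting functions are redundant. The icosahedral functions are then checked by factoring $A-1$ for each of the eight, in degrees up to $60$. The classification of finite subgroups also underlies Fan's recent analogue for indecomposable functions over finite fields \cite{fan}.

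We replace this group theory with one statement. The \emph{passport} of $A$ assigns to each $w\in\CP$ the collection of local degrees of $A$ at the points of $A^{-1}(w)$.

\begin{theorem}\label{rigid}
Let $A_1$ and $A_2$ be rational functions with the same passport, and let $g(\wt S_{A_1})=0$. Then $A_1=A_2\circ\mu$ for some M\"obius transformation $\mu$.
\end{theorem}

This can be read off from the list once the list is known to be complete. We prove it first, by an induction in which $A$ is replaced by $A(z^m)$ and then recovered from it. The Riemann--Hurwitz formula allows at most $3+7+8$ passports outside the cyclic and dihedral families, so it remains only to see that the eighteen functions III)--V) realize them. Since the theorem is explicit, some algebra is unavoidable at this last step. We need five factorizations, in degrees $3,4,5,6,10$, and some substitutions. The formulas themselves are taken from \cite{pak}; we verify them and do not derive them.

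To our knowledge the inductive step in the proof of Theorem \ref{rigid} is new. The other ingredients are not. The criterion for $g(\wt S_A)\le1$ in terms of ramification is in \cite{bur,bk,gen}. Enumerations of ramification data like Lemma \ref{count} were made by Pascali and Petronio \cite{pp}. The base of our induction is a standard use of the monodromy theorem. Pakovich \cite{plane} has recently used that theorem in place of orbifolds, together with power maps, to study plane graphs with at most two exceptional vertices or faces. Up to changes of variable, the functions $F_1,\dots,F_5$ of Section 4 are classical resolvents and $j$-maps of modular curves (see \cite{klein,maier,zyw}). The tetrahedral and octahedral decompositions used there appear in \cite{pak}.

The second theorem of \cite{pak} follows quickly from the same preliminaries (compare also \cite{bur}), so we include it.

\begin{theorem}\label{one}
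If $g(\wt S_A)=1$, then there is a commutative diagram
\begin{equation}\label{diag}
\begin{CD}
C_1 @>\alpha>> C_2\\
@V\pi_1VV @VV\pi_2V\\
\CP @>A>> \CP
\end{CD}
\end{equation}
in which $C_1,C_2$ are elliptic curves, $\alpha$ is holomorphic, and $\pi_i$ is the quotient map by a subgroup $\Omega_i\subseteq\Aut(C_i)$. Conversely, if $A$ fits into such a diagram, then either $g(\wt S_A)=1$, or $A$ is $\mu$-equivalent to a tetrahedral function or to a cyclic or dihedral function with $n\le4$.
\end{theorem}

Section 2 recalls the consequences of the Riemann--Hurwitz formula that we need. In Section 3 we count passports and prove Theorem \ref{rigid}. Theorems \ref{main} and \ref{one} are proved in Sections 4 and 5.

\section{Preliminaries}

Let $f:S\to\CP$ be a holomorphic function on a compact Riemann surface. We denote by $\nu_f(w)$ the least common multiple of the local degrees $\deg_zf$, $z\in f^{-1}(w)$. The \emph{signature} of $f$ is the collection of those numbers $\nu_f(w)$ which exceed $1$. We put
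\[
\chi(f)=2-\sum_{w\in\CP}\Big(1-\frac1{\nu_f(w)}\Big).
\]
A point $z$ is \emph{simple} if $\deg_zf=1$. The \emph{defect} of $z$ is the integer $\nu_f(f(z))/\deg_zf$, and $z$ is a \emph{cone point} if its defect exceeds $1$. We write $\delta(f)$ for the collection of defects of the cone points.

For a rational function $A$ of degree $d$, the Riemann--Hurwitz formula reads
\[
\sum_w\big(d-|A^{-1}(w)|\big)=2d-2.
\]
Hence, for every finite set $W\subset\CP$,
\begin{equation}\label{rh}
|A^{-1}(W)|\ge(|W|-2)d+2,
\end{equation}
with equality if and only if $W$ contains all critical values of $A$.

\begin{lemma}\label{galois}
If $f:S\to\CP$ is a Galois covering, then $\chi(f)\deg f=2-2g(S)$. If moreover $g(S)=0$, then the signature and the degree of $f$ form a column of the table
\begin{equation}\label{sig}
\begin{array}{c|cccccc}
\text{signature}&\varnothing&\{m,m\}&\{2,2,m\}&\{2,3,3\}&\{2,3,4\}&\{2,3,5\}\\ \hline
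\text{degree}&1&m&2m&12&24&60
\end{array}
\end{equation}
where $m\ge2$.
\end{lemma}

\begin{proof}
Put $N=\deg f$. All points over $w$ have the same local degree, so there are $N/\nu_f(w)$ of them, and the first claim is the Riemann--Hurwitz formula. Let $g(S)=0$. Then $\chi(f)>0$, so $f$ has at most three critical values. If they lie in a two-point set, then \eqref{rh} shows that both fibres over this set are single points. This gives the first two columns. If the signature is $\{a,b,c\}$, then $1/a+1/b+1/c=1+2/N$, which gives the others.
\end{proof}

Recall that $\wt A=A\circ h$, where $h:\wt S_A\to\CP$ is also a Galois covering, and that the monodromy of $\wt A$ is the regular representation of the monodromy group of $A$ (see \cite[Chapter 2]{gg}).

\begin{corollary}\label{crit}
We have $g(\wt S_A)=0$ if and only if $\chi(A)>0$, and $g(\wt S_A)=1$ if and only if $\chi(A)=0$. If $\chi(A)>0$, then both the signature of $A$ and $\delta(A)$ occur in \eqref{sig}. If $N$ and $M$ are the respective degrees in that table, then $\deg A=N/M$.
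\end{corollary}

\begin{proof}
A small loop around $w$ permutes a fibre of $A$ with cycle lengths equal to the local degrees over $w$. This permutation has order $\nu_A(w)$, so in the regular representation all its cycles have length $\nu_A(w)$. Thus $\nu_{\wt A}=\nu_A$. By the chain rule, $\nu_h(z)$ is the defect of $z$ for $A$. Now apply Lemma \ref{galois} to $\wt A$ and to $h$.
\end{proof}

\section{Functions with $\chi(A)>0$}

The identity $T_n\circ L_1=L_n$ gives the familiar ramification of $L_n$ and $T_n$. Neither has critical values outside $\{-1,1,\infty\}$, and all their poles have order $n$. All points over $\pm1$ are double, except for the two simple points $z=\pm1$ of $T_n$.

\begin{lemma}\label{count}
Let $\chi(A)>0$. After $A$ is composed on the left with a suitable M\"obius transformation, one of the following holds.
\begin{itemize}
\item[\rm(i)] The signature is $\varnothing$ or $\{n,n\}$, and $A$ has the passport of $z$ or $z^n$.
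\item[\rm(ii)] The signature is $\{2,2,n\}$, and $A$ has the passport of $L_n$ or $T_n$.
\item[\rm(iii)] The values of $\nu_A$ at $0,1,\infty$ are $3,2,k$, where $k=3,4$ or $5$. There are at most $3$, $7$ or $8$ possible passports, respectively.
\end{itemize}
Furthermore, if $A$ has three cone points, then one of them is simple and the other two have equal defects.
\end{lemma}

\begin{proof}
Put $d=\deg A$. By Corollary \ref{crit} there are three cases.

(i) Move the critical values into $\{0,\infty\}$. By \eqref{rh}, $A$ has one zero and one pole. There are no cone points.

(ii) Arrange that $\nu_A(\pm1)=2$ and $\nu_A(\infty)=n$. Suppose that $A$ has $s$ poles and $b$ simple points over $\pm1$. There are $d+b/2$ points over $\pm1$, so \eqref{rh} gives $s+b/2=2$.

If $s=1$, then $d=n$ and the cone points are the two simple points over $\pm1$. They lie in different fibres for odd $n$ and in the same fibre for even $n$. So $A$ or $-A$ has the passport of $T_n$. If $s=2$, then only the two poles can be cone points. As $\delta(A)$ occurs in \eqref{sig}, their defects are equal. Hence both have order $n$, and $A$ has the passport of $L_n$.

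(iii) Arrange the values of $\nu_A$ as stated. Every defect divides $2$, $3$ or $k$. Since $k$ is a prime power, some pole has order $k$, so $d\ge k$. Corollary \ref{crit} now leaves only the following values of $d$:
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccc}
\delta(A)&\varnothing&\{2,2\}&\{3,3\}&\{4,4\}&\{5,5\}&\{2,2,2\}&\{2,2,3\}&\{2,2,5\}&\{2,3,3\}\\ \hline
k=3&12&6&4&&&(3)&&&\\
k=4&24&12&8&6&&6&4&&\\
k=5&60&30&20&&12&15&10&6&5
\end{array}
\]
The entry in parentheses is impossible, because the fibre over $1$ would consist of three simple points, whereas $\nu_A(1)=2$.

An entry determines the passport once we know in which fibre each cone point lies. The defect tells us this, with two exceptions. For $k=3$, a point of defect $3$ may be a zero or a pole; but then $d=4$, and each of these two fibres has local degrees $3,1$. For $k=4$, a point of defect $2$ is either a simple point over $1$ or a double pole. In the three entries concerned there are no simple poles, so the number $e$ of double poles satisfies $2e\equiv d\pmod 4$ and $2e\le d-4$. Thus $e=0$ if $d=4$, and $e=1$ if $d=6$. If $d=12$, there are only two cone points, so $e\in\{0,2\}$. Each entry therefore gives at most one passport, except that $k=4$, $d=12$ may give two. The totals are $3$, $7$ and $8$.

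Finally, three cone points occur only in the last four columns. There all of them are simple, apart from the one double pole when $k=4$ and $\delta(A)=\{2,2,2\}$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The two functions have the same $\nu=\nu_{A_i}$ and the same degree $d$, and their cone points correspond with equal values and equal local degrees. We fix $\nu$ and use descending induction on $d$, which is bounded by the number $N$ of Corollary \ref{crit}. That corollary also shows that there are $0$, $2$ or $3$ cone points, and none if $d=N$.

\emph{Suppose that there are no cone points.} We show that $\mu$ exists and can be chosen with $\mu(p)=q$ for any given $p,q$ such that $A_1(p)=A_2(q)$. Over a small disc around any $w$, both functions have the form $u\mapsto u^{\nu(w)}$ on every component of the preimage. In these coordinates the local solutions $\mu$ of $A_1=A_2\circ\mu$ are the maps $u\mapsto\zeta u$, $\zeta^{\nu(w)}=1$. So there is a germ of a solution taking $p$ to $q$, and it continues along every path. By the monodromy theorem it extends to a rational function, which has degree one because $\deg A_1=\deg A_2$.

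\emph{Suppose that there are cone points.} By Corollary \ref{crit} and Lemma \ref{count}, we can choose two cone points of $A_1$ with the same defect $m$ so that the third one, if it exists, is simple. Change the variables in $A_1$ and $A_2$ so that these two points, and the corresponding points for $A_2$, become $0$ and $\infty$. Put
\[
B_i(z)=A_i(z^m).
\]
This substitution multiplies the local degrees at $0$ and $\infty$ by $m$, and replaces every other point by $m$ points of the same local degree. Hence $B_1$ and $B_2$ have the same passport, $\nu_{B_i}=\nu$, and $\deg B_i>d$. The cone points of $B_i$ are the $m$ preimages of the third cone point of $A_i$, if there is one. By induction, $B_1=B_2\circ\mu$ for some M\"obius transformation $\mu$.

Let $\Gamma$ be the finite group of M\"obius transformations $\sigma$ with $B_2\circ\sigma=B_2$, and let $Z$ be the group of rotations $z\mapsto\zeta z$, $\zeta^m=1$. Both $Z$ and $\mu Z\mu^{-1}$ are subgroups of $\Gamma$ of order $m$. We claim that, for a suitable $\mu$, they coincide.

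If there is no third cone point, then the $B_i$ have no cone points, and we may take $\mu(0)=0$ by the first part of the proof. Both subgroups then lie in the stabilizer of $0$ in $\Gamma$. This stabilizer is cyclic, since $\sigma\mapsto\sigma'(0)$ embeds it in $\C^*$, so it has only one subgroup of order $m$.

If there is a third cone point, then $\Gamma$ permutes the $m$ cone points of $B_2$. It does so freely, because $B_2$ is injective near each of them. Hence $|\Gamma|\le m$, and both subgroups equal $\Gamma$.

By the claim, $\mu(z)^m$ is invariant under $Z$. So it equals $\lambda(z^m)$ for a rational function $\lambda$, necessarily of degree one. Then $A_1(z^m)=A_2(\mu(z)^m)=A_2(\lambda(z^m))$, that is, $A_1=A_2\circ\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The functions $z^n$, $L_n$, $T_n$ have $\chi>0$. We now check the ramification of the functions III)--V).

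Let $k\in\{3,4,5\}$. Put $n_k(0)=3$, $n_k(1)=2$, $n_k(\infty)=k$, and $n_k(w)=1$ for all other $w$. Call a rational function $F$ \emph{$k$-admissible} if the \emph{weight} $n_k(F(t))/\deg_tF$ is an integer for every $t$. By the chain rule:
\begin{quote}
$(*)$ If $F$ is $k$-admissible and each local degree $\deg_z\pi$ of a rational function $\pi$ divides the weight of $F$ at $\pi(z)$, then $F\circ\pi$ is $k$-admissible.
\end{quote}
We start from five identities, each verified by multiplying out:\footnote{For the last one, the coefficients of $1728(t^2+t-1)^5(1-F_5)$, starting from $t^{10}$, are $1728$, $-55360$, $560640$, $-1988280$, $3798955$, $-4474992$, $3411420$, $-1681280$, $513360$, $-87360$, $6272$.}
\begin{align*}
F_1&=-\frac{t(t-8)^3}{64(t+1)^3}=1-\frac{(t^2+20t-8)^2}{64(t+1)^3},\\
F_2&=\frac{(t+7)^3}{54(t-1)^2}=1+\frac{(t+1)(t-17)^2}{54(t-1)^2},\\
F_3&=\frac{t^3(t^2+5t+40)}{1728}=1+\frac{(t-3)(t^2+4t+24)^2}{1728},\\
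F_4&=\frac{(t^2-20)^3}{1728(t-5)}=1+\frac{(t^2+12t+40)(t^2-6t+4)^2}{1728(t-5)},\\
F_5&=\frac{125(t-2)^3(8t^2-7t+2)^3}{1728(t^2+t-1)^5}
=1-\frac{(27t^2-28t+8)(t^2-14t+4)^2(8t^2-12t+7)^2}{1728(t^2+t-1)^5}.
\end{align*}
The fractions are in lowest terms, and in each case they exhibit at most $\deg F_i+2$ points over $\{0,1,\infty\}$, counting $t=\infty$. By \eqref{rh} these points are distinct and there are no other critical values. So $F_1$ is $3$-admissible, $F_2$ is $4$-admissible, $F_3,F_4,F_5$ are $5$-admissible, and the weights can be read off. In what follows, $(*)$ is applied to each composition.

\subsection{Tetrahedral functions}

Function III b) is $F_1$. It has weight $3$ at $0$ and $\infty$, and III a) is $F_1(z^3)$.

Function III c) is $\pi^3$, where $\pi=(4-z^2)/(4z-4)$. The function $t^3$ is $3$-admissible and has weight $2$ at the cube roots of unity. The critical points of the quadratic function $\pi$ are the roots of $z^2-2z+4$, and at these points $\pi=-z/2$ and $\pi^3=1$.

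\subsection{Octahedral functions}

The function $F_2$ has weight $2$ at $\pm1$ and weight $4$ at $\infty$. Functions IV a)--e) are $F_2\circ\pi$ with
\[
\pi=L_4,\quad L_1,\quad -T_2,\quad T_4,\quad -T_4,
\]
respectively. The derivative of the polynomial IV f) is a multiple of $z^2(4z-3)$, and its value at $3/4$ is $1$, so it is $4$-admissible. Finally, the function
\[
-\frac{4t}{(t-1)^2}=1-\frac{(t+1)^2}{(t-1)^2}
\]
is $4$-admissible with weights $3,2,3$ at $0,1,\infty$. Substituting $t=F_1(z)$ gives IV g).

\subsection{Icosahedral functions}

Function V b) is $F_3(-(3z+5)/2)$. Function V f) is $F_3\circ\pi$, where
\[
\pi=-\frac{40z(5z^2+5z+1)}{20z^2+10z+1},\qquad
\pi^2+5\pi+40=\frac{40(10z^2+5z+1)^3}{(20z^2+10z+1)^2}.
\]
By the second equality and \eqref{rh}, the cubic function $\pi$ has local degree $3$ over the two roots of $t^2+5t+40$ and has no other critical values. At these roots $F_3$ has weight $3$.

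Function V c) is $F_4$, which has weight $2$ at $-6\pm2i$ and weight $5$ at $5$. Hence
\[
F_4\Big(5+\frac{125}{w-11}\Big)=\frac{(w^2+228w+496)^3}{1728(w-11)^5}
\]
has weight $2$ at $w=\pm2i$ and weight $5$ at $w=\infty$. Functions V e), a), h) are obtained from it by the substitutions
\[
w=z-z^{-1},\qquad w=z^5-z^{-5},\qquad w=z^5+5z^3+5z,
\]
which are $2iL_1(z/i)$, $2iL_5(z/i)$ and $2iT_5(z/(2i))$.

Function V d) is $F_5((10z+23)/24)$. The function $F_5$ has weight $2$ at the roots of $27t^2-28t+8$. For $t=(w+14)/27$ we have $27(27t^2-28t+8)=w^2+20$ and
\[
F_5(t)=\frac{125(w-40)^3(8w^2+35w+380)^3}{64(w^2+55w-155)^5}.
\]
The substitution $w=z-5/z$, whose critical values are the roots of $w^2+20$, gives V g).

\subsection{Completeness of the list}

We have shown that the functions III), IV), V) are $k$-admissible for $k=3,4,5$, respectively. So each has $\chi\ge\frac13+\frac12+\frac1k-1>0$. By Corollary \ref{crit}, every function in the list, and hence every function $\mu$-equivalent to one of them, has a normalization of genus zero.

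The compositions above show that the degrees are
\[
\text{III) }12,4,6;\qquad \text{IV) }24,6,6,12,12,4,8;\qquad \text{V) }60,5,6,10,12,15,20,30.
\]
In particular, the fractions in Theorem \ref{main} are in lowest terms. Each of these functions has a zero of order $3$ and a pole of order $k$. Each has more than one zero, so by \eqref{rh} it also has the critical value $1$. Thus each falls under case (iii) of Lemma \ref{count}.

For a fixed $k$ their passports are pairwise distinct. Indeed, the degrees differ except in two pairs; IV b) has a simple pole while IV c) has none, and IV d) has a double pole while IV e) has none. Since there are $3$, $7$ and $8$ functions, they realize every passport allowed in case (iii).

Now let $g(\wt S_A)=0$. By Lemma \ref{count}, some $\mu_1\circ A$ has the passport of a function $B$ from the list. By Theorem \ref{rigid}, $\mu_1\circ A=B\circ\mu_2$. \qed

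\section{Functions with $\chi(A)=0$}

\begin{proof}[Proof of Theorem \ref{one}]
Let $S=\wt S_A$ have genus one, and let $G\supseteq H$ be the deck groups of $\wt A$ and $h$. The elements of $G$ lift to maps $z\mapsto az+b$ of $\C$. Let $K$ be the kernel of the homomorphism $G\to\C^*$ given by $a$; it consists of translations. Put
\[
C_1=S/(H\cap K),\qquad C_2=S/K,\qquad \Omega_1=H/(H\cap K),\qquad \Omega_2=G/K.
\]
The curves $C_i$ have genus one. The groups $\Omega_i$ are cyclic, and they are non-trivial because $C_i/\Omega_i=\CP$. A generator of $\Omega_i$ has $a\ne1$, so it has a fixed point, which we take as the origin of $C_i$. The natural projection $\alpha:C_1\to C_2$ completes diagram \eqref{diag}.

Conversely, suppose that \eqref{diag} is given. Then $\alpha$ is non-constant, hence unramified, so $\nu_A(w)$ divides $\nu_{\pi_2}(w)$ for every $w$. By Lemma \ref{galois}, $\chi(\pi_2)=0$, and therefore $\chi(A)\ge0$. If $\chi(A)=0$, then $g(\wt S_A)=1$.

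Let $\chi(A)>0$. The equation $\chi(\pi_2)=0$ means that the signature of $\pi_2$ is $\{2,2,2,2\}$, $\{3,3,3\}$, $\{2,4,4\}$ or $\{2,3,6\}$. The only signatures in \eqref{sig} that divide one of these termwise are $\varnothing$, $\{n,n\}$ and $\{2,2,n\}$ with $n\le4$, and $\{2,3,3\}$. By the proof of Theorem \ref{main}, these give exactly the stated exceptions.
\end{proof}

\end{document}
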